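\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Blow-up with a critical damping gradient term]{Stable self-similar blow-up and a sharp threshold for a heat equation with a critical damping gradient term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $\partial_tu=\Delta u+\mu|\nabla u|^{2p/(p+1)}+|u|^{p-1}u$ in $\R^N$ for $\mu<0$. For every $p>1$ and $N\ge1$, the nature of blow-up changes at a threshold $|\mu|=\mu_*$, which equals $(p+1)(1+N(p-1)/2)^{-1/(p+1)}$ when $N\ge2$. Below the threshold, there is exactly one self-similar blow-up profile which gives a solution decreasing in $|x|$ and increasing in time. It is stable under all small perturbations of the data, without symmetry, and it is the generic profile of radially nonincreasing solutions. At and above the threshold this profile does not exist, and every nonconstant radially nonincreasing blow-up solution is of type II.
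\end{abstract}

\subjclass[2020]{35K55, 35B44, 35C06, 35B35}
\keywords{Chipot--Weissler equation, critical gradient term, self-similar blow-up, stability, generic behavior, type II blow-up}
\maketitle

\section{Introduction and statement of the results}

This paper is about the Cauchy problem
\begin{equation}\label{eq}
\partial_tu=\Delta u+\mu|\nabla u|^q+|u|^{p-1}u,\qquad u(\cdot,0)=u_0\in W^{1,\infty}(\R^N),
\end{equation}
in the range
\begin{equation}\label{range}
\mu<0,\qquad p>1,\qquad q=q_c=\frac{2p}{p+1},\qquad N\ge1 .
\end{equation}
Chipot and Weissler \cite{CW} proposed \eqref{eq}, with this sign of $\mu$, to study the competition between a source and a gradient damping. The survey \cite{S} describes the classical results and open problems. The problem is locally well posed, and a solution with finite maximal time $T$ is unbounded \cite{AW}. Large multiples of any nontrivial nonnegative function lead to blow-up \cite{SW}. Blow-up is of \emph{type I} if $(T-t)^{1/(p-1)}\|u(t)\|_\infty$ is bounded, and of \emph{type II} otherwise.

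For $q=q_c$ the equation is scale invariant. In the similarity variables
\begin{equation}\label{sim}
w(y,s)=(T-t)^{\frac1{p-1}}u(x_0+y\sqrt{T-t},t),\qquad s=\log\frac T{T-t},
\end{equation}
it becomes
\begin{equation}\label{eqw}
\partial_sw=\Delta w-\frac12y\cdot\nabla w-\frac w{p-1}+\mu|\nabla w|^q+|w|^{p-1}w .
\end{equation}
Stationary solutions of \eqref{eqw} are the profiles of self-similar blow-up solutions. The constant $\kappa=(p-1)^{-1/(p-1)}$ is one of them.

\smallskip
When $\mu=0$, there is a stable blow-up regime in which $w\to\kappa$ and, more precisely,
\begin{equation}\label{log}
w(y,s)\approx\big(p-1+b|y|^2/s^{2\beta}\big)^{-\frac1{p-1}}
\end{equation}
with $\beta=1/2$ \cite{HV,BK,MZ}. Ebde and Zaag \cite{EZ} showed that this regime survives a gradient term with $q<q_c$.

When $q=q_c$ and $\mu>0$, Tayachi and Zaag \cite{TZ,TZnote} constructed, for $p>3$, a stable solution satisfying \eqref{log} with $\beta=\frac{p+1}{2(p-1)}$. Their starting point was a numerical study by Nguyen \cite{Ng}, which suggested that \eqref{log} holds for $q=q_c$ with $\beta=1/2$ and $b=b(\mu)$. Their construction does not apply to $\mu<0$.

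When $q=q_c$ and $\mu<0$, Souplet, Tayachi and Weissler \cite{STW} found a nonconstant radially decreasing profile by a shooting argument, for $|\mu|<2$ and $p$ close to $1$. Chleb\'ik, Fila and Quittner \cite{CFQ} obtained the bound $u\le C_\e|x|^{-2/(p-1)-\e}$ for radially decreasing solutions in a ball. Recently, Li \cite{Li} proved that nonnegative solutions are of type I if $|\mu|$ is small and $(N-1)^2p<N(N+2)$. To our knowledge, it has remained open for which $(N,p,\mu)$ a self-similar profile exists, whether such a profile is stable or typical, and whether type I can fail for subcritical $p$.

\smallskip
We show that these questions are governed by a single number. Put
\[
m=\frac2{p-1},\qquad \bar\mu=(p+1)\Big(1+\frac{N(p-1)}2\Big)^{-\frac1{p+1}} .
\]
By a \emph{decreasing profile} we mean a positive, radial, nonincreasing and nonconstant stationary solution $W$ of \eqref{eqw} in $\R^N$. We call it \emph{monotone} if moreover $mW+y\cdot\nabla W>0$, that is, if the corresponding solution of \eqref{eq} increases in time. Assumption \eqref{range} is in force from now on.

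\begin{thm}[The self-similar profile]\label{th1}
There is $\mu_*=\mu_*(N,p)>0$ such that:
\begin{itemize}
\item[(i)] If $|\mu|<\mu_*$, there is exactly one monotone profile $W$. It satisfies $|y|^mW(y)\to c_*\in(0,\infty)$ as $|y|\to\infty$.
\item[(ii)] If $|\mu|\ge\mu_*$, there is no decreasing profile.
\item[(iii)] If $N\ge2$, then $\mu_*=\bar\mu$. If $N=1$, then $(p+1)\big(\frac{p+1}{2p}\big)^{\frac p{p+1}}\le\mu_*\le\bar\mu$.
\end{itemize}
\end{thm}

For $|\mu|<\mu_*$, let $\mathcal O$ be the set of $u_0\in W^{1,\infty}(\R^N)$ whose solution blows up at some time $T$ and satisfies $w(s)\to W$ in $W^{1,\infty}(\R^N)$ for some $x_0$. Clearly $W\in\mathcal O$. No sign or symmetry is assumed in the next statement.

\begin{thm}[Stability]\label{th2}
Let $|\mu|<\mu_*$. Then $\mathcal O$ is open in $W^{1,\infty}(\R^N)$. There is $\sigma>0$ such that, for every $u_0\in\mathcal O$:
\begin{itemize}
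\item[(i)] $\|w(s)-W\|_{W^{1,\infty}}\le C(T-t)^\sigma$.
\item[(ii)] The solution blows up only at $x_0$. For $x\ne x_0$ it has a limit $u^*(x)$ as $t\to T$, and
\[
u^*(x)=c_*|x-x_0|^{-\frac2{p-1}}\big(1+O(|x-x_0|^{2\sigma})\big)\quad\text{as }x\to x_0 .
\]
\end{itemize}
\end{thm}

Let $\mathcal R$ be the set of nonnegative, radial, nonincreasing and nonconstant functions in $W^{1,\infty}(\R^N)$, and let $\mathcal R_b$ be the subset of those which lead to blow-up.

\begin{thm}[Generic self-similarity and type II blow-up]\label{th3}
Let $u_0\in\mathcal R_b$.
\begin{itemize}
\item[(i)] We have $u(x,t)\le C|x|^{-2/(p-1)}$ for $|x|\le1$, and the limit
\[
\alpha=\lim_{t\to T}(T-t)^{\frac1{p-1}}\|u(t)\|_\infty\in(\kappa,\infty]
\]
exists. If $\alpha<\infty$, then $w(s)$, taken with $x_0=0$, converges to a decreasing profile in $W^{1,\infty}(\R^N)$.
\item[(ii)] If $|\mu|\ge\mu_*$, then $\alpha=\infty$. Thus blow-up is always of type II.
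\item[(iii)] If $|\mu|<\mu_*$, then $hu_0\in\mathcal O$ for almost every $h>1$. Hence $\mathcal O\cap\mathcal R_b$ is open and dense in $\mathcal R_b$. Moreover, $u_0\in\mathcal O$ whenever $\partial_tu\ge0$.
\end{itemize}
\end{thm}

\begin{rem}
Since $\alpha>\kappa$, no solution starting in $\mathcal R_b$ satisfies \eqref{log}, however small the damping is. So, in this class, the behavior suggested in \cite{Ng} does not occur for $\mu<0$. Note also that $\mu_*\to2$ as $p\to1$, which explains the restriction $|\mu|<2$ in \cite{STW}.
\end{rem}

\begin{rem}
For $\mu=0$ and Sobolev subcritical $p$, positive solutions are of type I and bounded profiles are constant \cite{GK1,GK2}. For supercritical $p$, type II is exceptional among radial solutions \cite{MM}. By contrast, Theorem \ref{th3}(ii) holds for all $p$ and $N$. A related effect was found by Guo and Souplet \cite{GS} for one-dimensional equations with a quadratic gradient term, which can be transformed into a dead-core problem.
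\end{rem}

\begin{rem}
We do not determine the type II rate, we have no closed formula for $\mu_*$ when $N=1$, and we prove density of $\mathcal O$ only in the radial class.
\end{rem}

Let us describe the proofs. The equation has no known energy, the profile is not explicit, and there is no small parameter. Three observations make up for this.
\begin{itemize}
\item[-] In suitable scale invariant unknowns, the differentiated profile equation is an order preserving system. The shooting problem is therefore monotone, which gives existence, uniqueness and the threshold.
\item[-] The same unknowns provide test functions which locate all the nonnegative eigenvalues of the linearized operator, including the nonradial ones.
\item[-] For $|\mu|<\mu_*$, every blow-up regime other than $W$ forces positive solutions of the linearized equation to grow too fast. By Fubini's theorem, this can happen only for a null set of amplitudes $h$.
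\end{itemize}
Several tools are borrowed. The quotient $\partial_tu/u^p$ and lower bounds on the radial derivative come from Friedman and McLeod \cite{FM}. The use of zero numbers to prove convergence goes back to Matano \cite{Ma}, and Theorem \ref{th3}(iii) is modelled on the result of Matano and Merle \cite{MM} for $\mu=0$. The treatment of the second radial eigenvalue is in the spirit of Kwong \cite{K}. The passage from linear to nonlinear stability is the topological argument of \cite{BK,MZ,TZ}; see \cite{CRS} for self-similar profiles with $\mu=0$.

Section \ref{s2} gives the heuristics and Section \ref{s3} sets up the problem. Theorems \ref{th1}, \ref{th2} and \ref{th3} are proved in Sections \ref{s4}, \ref{s5} and \ref{s6}.

\section{A formal approach}\label{s2}

Nothing in this section is used in the proofs. Insert $w\approx\kappa-A(s)(|y|^2-2N)$, with $A>0$ small, in \eqref{eqw}. Projecting on the null mode as in \cite{TZnote}, and keeping the quadratic term, we get
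\[
A'\approx c_1|\mu|A^q-c_2A^2,\qquad c_1,c_2>0 .
\]
Since $q<2$, the state $A=0$ is repelling. There is an attracting equilibrium of size $|\mu|^{(p+1)/2}$. For small $|\mu|$ one thus expects a stable nonconstant profile, so close to $\kappa$ that it would be hard to distinguish numerically from \eqref{log}.

To guess where this branch ends, let $\xi$ be the radial slope of $u^{-1/m}$. The quotient $\partial_tu/u^p$ solves the linear equation \eqref{eqg} below. Its zero order term is absorbing where $\xi$ is less than a certain value $\xi_*$, and amplifying where $\xi>\xi_*$. In a self-similar regime the quotient neither decays nor grows, so the slope must cross $\xi_*$. On the other hand, the slope stays below that of any singular steady state $(\xi_1|x|)^{-m}$. The branch should therefore end when $\xi_1=\xi_*$. This is the equation $|\mu|=\bar\mu$.

\section{Formulation of the problem}\label{s3}

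If $u$ is a positive solution, then $v=u^{-1/m}$ satisfies
\begin{equation}\label{eqv}
\partial_tv=\Delta v+\frac{G(|\nabla v|)}v,\qquad G(\xi)=\nu|\xi|^q-(m+1)\xi^2-\frac1m,\qquad \nu=|\mu|m^{q-1}.
\end{equation}
Here we used $(m+1)q=m+2=mp$. For $\xi>0$ define
\[
B(\xi)=\frac{G'(\xi)}\xi-2=q\nu\xi^{q-2}-2(m+2),\qquad H(\xi)=G(\xi)+(N-1)\xi^2 .
\]
The function $B$ is strictly decreasing and has one zero $\xi_*$, given by $\nu\xi_*^{q-2}=2(m+1)$. The cone $v=\xi|x|$ is a steady state exactly when $H(\xi)=0$. We have $H(0)<0$, $H'=\xi(B+2N)>0$ on $(0,\xi_*]$, and $H(\xi_*)=(m+N)\xi_*^2-1/m$. Therefore
\begin{equation}\label{thr}
H\text{ has a zero in }(0,\xi_*]\iff m(m+N)\xi_*^2\ge1\iff|\mu|\ge\bar\mu .
\end{equation}
The function $G(\xi)/\xi^2$ is maximal when $m\nu\xi^q=p+1$. It follows that
\begin{equation}\label{thr1}
G\text{ has a positive zero}\iff|\mu|\ge(p+1)\big(\tfrac{p+1}{2p}\big)^{\frac p{p+1}} .
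\end{equation}
This last constant is known from the study of steady states \cite{CW,BGV}.

The linearization of \eqref{eq} around $u$ is
\begin{equation}\label{lin}
\partial_t\psi=\Delta\psi+\mu q|\nabla u|^{q-2}\nabla u\cdot\nabla\psi+pu^{p-1}\psi .
\end{equation}
Suppose $u$ is radial and nonincreasing. Write $r=|x|$, $\xi=v_r$ and
\[
\mathcal M=\partial_t-\partial_r^2-\Big(\frac{N-1}r+\frac{G'(\xi)}v\Big)\partial_r .
\]
From \eqref{eqv} we get
\begin{equation}\label{Mid}
\mathcal M\xi=-\Big(\frac{G(\xi)}{v^2}+\frac{N-1}{r^2}\Big)\xi,\qquad \mathcal M\frac1v=\frac{\xi^2B(\xi)-G(\xi)}{v^3}.
\end{equation}
If $\psi$ is a radial solution of \eqref{lin} and $g=\psi/u^p$, then $g/v$ solves the linearization of \eqref{eqv}, namely $\mathcal M(g/v)=-G(\xi)g/v^3$. Hence
\begin{equation}\label{eqg}
\partial_tg=\Delta g+\frac{\xi B(\xi)}v\,g_r-\frac{\xi^2B(\xi)}{v^2}\,g .
\end{equation}

Since $q<2$, a bound on $u$ in a parabolic cylinder gives H\"older bounds on $\nabla u$, $D^2u$ and $\partial_tu$ in smaller cylinders \cite{LSU}. We use this, the maximum principle and the Harnack inequality freely. We also need three facts about solutions of $\partial_tf=\Delta f+b\cdot\nabla f+cf$ with bounded coefficients.
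\begin{itemize}
\item[(F1)] \cite{An} In one space dimension, if the coefficients are smooth on a rectangle and $f$ does not vanish on its lateral sides, then $f(\cdot,t)$ has finitely many zeros at each time after the initial one.
\item[(F2)] \cite{Ch} If $f\not\equiv0$ is a bounded solution in $\R^N\times(t_1,t_2)$, then at each point the parabolic rescalings of $f$, suitably normalized, converge to a nonzero homogeneous caloric polynomial.
\item[(F3)] \cite{ESS} If $f$ is a bounded solution in $\{x_1>1\}\times(t_1,t_2]$ and $f(\cdot,t_2)=0$, then $f\equiv0$ there.
\end{itemize}
After division by $(1+|x|^2)^{1/2}$, (F2) and (F3) also apply to solutions of linear growth.

\section{Existence and uniqueness of the profile}\label{s4}

Write a positive radial stationary solution of \eqref{eqw} as $W=V^{-m}$, with $V(r)=\sqrt\lambda\,S(r/\sqrt\lambda)$ and $\lambda=V(0)^2$. Then
\begin{equation}\label{ode}
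S''+\frac{N-1}rS'+\frac\lambda2(S-rS')+\frac{G(S')}S=0,\qquad S(0)=1,\quad S'(0)=0 .
\end{equation}
We also allow $\lambda=0$, in which case $S^{-m}$ is a steady state of \eqref{eq}. Since $G\in C^1$, the solution is unique and depends in a $C^1$ way on $(\lambda,\nu)$. We have
\[
a:=S''(0)=\frac{p-1-\lambda}{2N},
\]
and $S\equiv1$ if $\lambda=p-1$. So decreasing profiles have $\lambda<p-1$, and we take $0\le\lambda<p-1$.

\subsection{An order preserving system}
Put $Z=S-rS'$. As long as $S'>0$ and $Z>0$, define
\[
\xi=S',\qquad\tau=\frac{rS'}S\in(0,1),\qquad R=\lambda r^2,\qquad \omega=1-\frac{rSS''}{S'Z}=\frac{r(SZ)'}{\tau SZ}.
\]
A dot denotes $r\,d/dr$. The definitions give
\begin{equation}\label{sys1}
\dot\xi=\xi(1-\tau)(1-\omega),\qquad\dot\tau=\tau(1-\tau)(2-\omega),\qquad\dot R=2R,
\end{equation}
and \eqref{ode} reads
\begin{equation}\label{first}
\frac{H(\xi)}{\xi^2}=-\frac{1-\tau}\tau\Big(N-\omega+\frac R{2\tau}\Big).
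\end{equation}
Differentiating \eqref{first}, with the help of \eqref{sys1} and $H'=\xi(B+2N)$, we find
\begin{equation}\label{sys2}
\dot\omega=\Phi:=\Big(\frac R2-N+\omega\Big)\omega+\tau(1-\omega)\big(B(\xi)+2\omega\big).
\end{equation}
Near $r=0$, equation \eqref{ode} gives $S'=ar-\frac{\nu a^q}{N+q}r^{q+1}+o(r^{q+1})$, together with the differentiated expansion. Hence $\tau\sim ar^2$ and
\begin{equation}\label{start}
\frac R\tau\to\frac\lambda a,\qquad\xi\sim\sqrt{a\tau},\qquad\omega\sim\frac{q\nu}{N+q}\,a^{\frac q2-1}\tau^{\frac q2}.
\end{equation}

Let $(0,r_*)$ be the maximal interval on which $\omega$ is defined and $0<\omega<1$. There $\theta=\log\frac\tau{1-\tau}$ satisfies $\dot\theta=2-\omega\in(1,2)$, and can serve as the independent variable:
\begin{equation}\label{systheta}
\frac{dR}{d\theta}=\frac{2R}{2-\omega},\qquad\frac{d\log\xi}{d\theta}=(1-\tau)\frac{1-\omega}{2-\omega},\qquad\frac d{d\theta}\Big(2\omega-\frac{\omega^2}2\Big)=\Phi .
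\end{equation}
Since $1-\tau\le e^{-\theta}$, the increasing function $\xi$ is bounded. So each pair $(\lambda,\nu)$ belongs to exactly one of the following classes:
\begin{itemize}
\item[] $\mathcal C_-$: $r_*<\infty$ and $\omega(r_*)=0$;
\item[] $\mathcal C_+$: $r_*<\infty$ and $\omega(r_*)=1$;
\item[] $\mathcal C_0$: $r_*=\infty$. In this case $\tau\to1$ and $\xi\to\xi_\infty\in(0,\infty)$.
\end{itemize}

\begin{lem}\label{open}
In $\mathcal C_-$ we have $B(\xi(r_*))<0$. In $\mathcal C_+$ we have $\lambda>0$ and $R(r_*)>2(N-1)$. Both classes are relatively open.
\end{lem}

\begin{proof}
In $\mathcal C_-$, $\dot\omega(r_*)=\tau B\le0$. Equality would give $\ddot\omega(r_*)=\tau B'\dot\xi<0$, which contradicts $\omega>0$ on $(0,r_*)$.

In $\mathcal C_+$, $\dot\omega(r_*)=R/2-N+1\ge0$. If $\lambda=0$, this forces $N=1$. But then $\omega\equiv1$ solves \eqref{sys2}, so the value $1$ cannot be reached. Thus $\lambda>0$. Equality would now give $\ddot\omega(r_*)=R>0$, which contradicts $\omega<1$ on $(0,r_*)$.

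So both exits are transversal. For small $r$, locally uniformly in the parameters, $\omega$ is small and $B>0$, so no exit occurs there. Openness follows from continuous dependence.
\end{proof}

\begin{lem}[Comparison]\label{comp}
Let $(\lambda_1,\nu_1)\ne(\lambda_2,\nu_2)$, with $\lambda_1\le\lambda_2$ and $\nu_1\le\nu_2$. If $(\lambda_1,\nu_1)\notin\mathcal C_-$, then $(\lambda_2,\nu_2)\notin\mathcal C_-$. If in addition $\lambda_2>0$, then $(\lambda_2,\nu_2)\in\mathcal C_+$.
\end{lem}

\begin{proof}
We compare the two solutions at equal values of $\theta$, as long as $\omega_1,\omega_2\in(0,1)$. Since $a_1\ge a_2$ and $q<2$, \eqref{start} shows that $\omega_1<\omega_2$ near $\theta=-\infty$. While this inequality holds, \eqref{start} and \eqref{systheta} give $R_1\le R_2$ and $\xi_1>\xi_2$, hence $B_1(\xi_1)<B_2(\xi_2)$. For $\omega\in(0,1)$, the function $\Phi$ is increasing in $R$ and in $B$. Also, $\tau B_2(\xi_2)$ is bounded. With $\Omega_i=2\omega_i-\omega_i^2/2$, we obtain
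\[
\frac d{d\theta}(\Omega_2-\Omega_1)\ge\Phi(\tau,R_2,B_2,\omega_2)-\Phi(\tau,R_2,B_2,\omega_1)\ge\Big(\frac{R_2}2-C\Big)(\omega_2-\omega_1).
\]
The quotient $(\Omega_2-\Omega_1)/(\omega_2-\omega_1)$ lies in $[1,2]$. So $\omega_1<\omega_2$ persists. Consequently the second solution cannot exit through $0$, and it exits through $1$ if the first one does. Finally, if both pairs were in $\mathcal C_0$ with $\lambda_2>0$, then $R_2\to\infty$ would make $\Omega_2-\Omega_1$ unbounded, which is absurd.
\end{proof}

\begin{lem}\label{nearkappa}
For fixed $\nu$, we have $(\lambda,\nu)\in\mathcal C_+$ if $\lambda$ is close to $p-1$.
\end{lem}

\begin{proof}
Suppose not, along a sequence with $a\to0$. On $(0,r_*)$ we have $\dot\xi\le\xi$, so $\xi\le ar$. By Lemma \ref{open}, $r_*>\xi_*/a$. On $(0,\xi_*/a]$ we have $B\ge0$ and
\[
\dot\omega\ge(R/2-N)\omega+\tau B(1-\omega).
\]
At $\lambda=p-1$, one checks that $\partial_\lambda S=-r^2/(4N)$. Hence $\xi/a\to r$ locally uniformly, and $\tau B$ is comparable to $a^{q-1}$ on $[1,2]$. It follows that $\omega(2)\ge ca^{q-1}$, and then that $\omega(r)\ge ca^{q-1}r^{-N}e^{\lambda r^2/4}$ for $2\le r\le\xi_*/a$. At $r=\xi_*/a$ this exceeds $1$, a contradiction.
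\end{proof}

\subsection{Behavior after the exit}
For radial steady states of \eqref{eqv}, the pair $(\xi,\eta)=(v_r,v/r)$ solves the autonomous system
\begin{equation}\label{plane}
\dot\xi=-(N-1)\xi-G(\xi)/\eta,\qquad\dot\eta=\xi-\eta .
\end{equation}

\begin{lem}\label{after}
{\rm(i)} In $\mathcal C_+$, $S$ is not a nondecreasing function on $[0,\infty)$.

{\rm(ii)} In $\mathcal C_-$ with $\lambda>0$, $Z$ vanishes somewhere.

{\rm(iii)} In $\mathcal C_-$ with $\lambda=0$, one of the following holds:
\begin{itemize}
\item[(A)] $Z$ vanishes somewhere;
\item[(B)] $(S',S/r)$ converges as $r\to\infty$ to an asymptotically stable equilibrium $(\xi_1,\xi_1)$ of \eqref{plane}, with $B(\xi_1)<0$ and $D:=N-2+B(\xi_1)>0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Suppose $S'\ge0$ on $[0,\infty)$. Then $S'>0$ for $r>0$, since $S'=S''=0$ at one point would make $S$ constant. Beyond $r_*$ we have $\dot\omega>0$ whenever $\omega=1$. So $\omega>1$, $S''<0$ and $Z'=-rS''>0$ for all $r>r_*$. If $S$ is unbounded, \eqref{ode} gives $S''\le-\frac\lambda2Z(r_*)+o(1)$, contradicting $S'>0$. If $S\to S_\infty<\infty$, then $rS'\to0$ by concavity, and \eqref{ode} forces $\frac\lambda2S_\infty=\frac1{mS_\infty}$. As $1\le S<S_\infty$, we get
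\[
S''\ge\xi\Big(\frac{\lambda r}2-\frac{N-1}r-\nu\xi^{q-1}\Big)>0
\]
for large $r$, again a contradiction.

(ii) and (iii). Beyond $r_*$, and while $Z>0$, the inequalities $\omega<0$ and $B<0$ persist: $\xi$ increases, and $\dot\omega=\tau B$ at a zero of $\omega$. By \eqref{systheta}, $\xi$ stays bounded. Assume that $Z$ never vanishes. Then $S$ is global, $\dot\theta\ge2$, $\tau\to1$ and $\xi\to\xi_1$ with $B(\xi_1)<0$. Write \eqref{sys2} as
\[
\dot\omega=\Big(\frac R2-N+2\tau-\tau B\Big)\omega+(1-2\tau)\omega^2+\tau B .
\]
If $\lambda>0$ or $D\le0$, then $\dot\omega\le-\frac12(\omega^2+|B(\xi_1)|)$ for large $r$. So $\omega$ blows up at a finite radius, which is impossible. Thus $\lambda=0$ and $D>0$. The limit $(\xi_1,\xi_1)$ is an equilibrium of \eqref{plane}. The Jacobian there has trace $-(D+4)<0$ and determinant $D+N+2>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
By Lemmas \ref{open} and \ref{comp}, there is $\nu_*\in[0,\infty]$ such that $(0,\nu)\in\mathcal C_-$ for $\nu<\nu_*$ and $(0,\nu)\in\mathcal C_0$ for $\nu\ge\nu_*$. We define $\mu_*=\nu_*m^{1-q}$.

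(iii) In $\mathcal C_-$, \eqref{first} gives $H(\xi)<0$ on $(0,r_*]$, while $\xi(r_*)>\xi_*$. So $H<0$ on $(0,\xi_*]$, and \eqref{thr} yields $\mu_*\le\bar\mu$. Conversely, let $(0,\nu)\in\mathcal C_0$. Then \eqref{first} gives $H(\xi_\infty)=0$. If $N=1$, the lower bound follows from \eqref{thr1}. If $N\ge2$, we use
\[
\dot\omega=-(N-2)\omega-\omega^2+B(\xi_\infty)(1-\omega)+o(1).
\]
Were $B(\xi_\infty)<0$, we would have $\dot\omega\le-c<0$ for large $r$, contradicting $\omega>0$. Hence $\xi_\infty\le\xi_*$, and $|\mu|\ge\bar\mu$ by \eqref{thr}.

(ii) If $\nu\ge\nu_*$, Lemma \ref{comp} puts every $(\lambda,\nu)$ with $\lambda>0$ in $\mathcal C_+$. We conclude by Lemma \ref{after}(i).

(i) By Lemma \ref{after}, monotone profiles correspond exactly to pairs in $\mathcal C_0$ with $\lambda>0$. If $\nu<\nu_*$, the open classes $\mathcal C_-$ and $\mathcal C_+$ both meet $[0,p-1)\times\{\nu\}$. By connectedness, $(\lambda,\nu)\in\mathcal C_0$ for some $\lambda>0$. This $\lambda$ is unique by Lemma \ref{comp}. Finally, $c_*=\xi_\infty^{-m}$.
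\end{proof}

\section{The stability proof}\label{s5}

Let $W=V^{-m}$ be the monotone profile. Now $r=|y|$, and $Z,\xi,\tau,\omega$ are formed from $V$. By scaling, \eqref{sys1} and \eqref{sys2} hold with $R=r^2$. Since $0<\omega<1$,
\begin{equation}\label{mono}
\xi=V',\quad VZ\quad\text{and}\quad V/Z=(1-\tau)^{-1}\quad\text{are positive and strictly increasing.}
\end{equation}
Moreover $\xi$ and $rV''$ are bounded, so $|D^jW|\le C(1+r)^{-m-j}$ for $j\le2$.

\subsection{The linearized operator}
The linearization of \eqref{eqw} at $W$ is
\[
\mathcal L=\Delta+\Big(b(r)-\frac r2\Big)\partial_r+pW^{p-1}-\frac m2,\qquad b=|\mu|q|W'|^{q-1}.
\]
As $b$ is bounded, $\mathcal L$ is self-adjoint with compact resolvent in $L^2_\rho$, where $\rho=\exp(-r^2/4+\int_0^rb)$.

\begin{prop}\label{spec}
The only nonnegative eigenvalues of $\mathcal L$ are $1$ and $1/2$. Their eigenspaces are spanned by $\phi_0=\frac12(mW+y\cdot\nabla W)$ and by $\phi_i=\partial_iW$, $1\le i\le N$, respectively.
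\end{prop}

\begin{proof}
We have $\mathcal L(V^{-m-1}f)=V^{-m-1}\mathcal Af$, where
\[
\mathcal A=\Delta+\Big(\frac{G'(\xi)}V-\frac r2\Big)\partial_r+\frac12-\frac{G(\xi)}{V^2}.
\]
This operator is self-adjoint for the scalar product $\langle\cdot,\cdot\rangle$ with weight $\rho V^{-2m-2}$. The profile equation, and the invariance of \eqref{eqv} under translations in $t$ and $x$, give
\[
\mathcal AZ=Z,\qquad\mathcal A\,\partial_iV=\tfrac12\partial_iV,\qquad\mathcal AV=\frac JV,\qquad J:=\xi G'-2G=\frac2m-(2-q)\nu\xi^q .
\]
By \eqref{mono}, $J$ is strictly decreasing in $r$. Let $\mathcal A_\ell$ be the radial operator induced by $\mathcal A$ on spherical harmonics of degree $\ell$. For $N=1$, $\ell=0$ and $\ell=1$ refer to even and odd functions. All test functions below belong to the domain of the relevant operator.

\emph{Degree $0$.} Since $Z>0$, the top eigenvalue is $1$, and it is simple. Let $e$ be the second eigenvalue and $f$ an eigenfunction. Then $\langle f,Z\rangle=0$, and we may assume that $f<0$ on $[0,r_0)$ and $f>0$ on $(r_0,\infty)$.

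If $J(r_0)\le0$, then $\mathcal AV<0$ on $(r_0,\infty)$. Green's formula on that interval, with $f'(r_0)>0$, gives $e\langle f_+,V\rangle<\langle f_+,\mathcal AV\rangle<0$. So $e<0$.

If $J(r_0)>0$, let $k_1$ and $k_2>0$ be the values at $r_0$ of $V/Z$ and of $\mathcal AV/Z=J/(VZ)$. The function $J/(VZ)$ is strictly decreasing while it is positive, and remains nonpositive afterwards. Together with \eqref{mono}, this shows that $V-k_1Z$ has the sign of $f$, and that $\mathcal AV-k_2Z$ has the opposite sign. Therefore $\langle f,V\rangle>0$ and $e\langle f,V\rangle=\langle f,\mathcal AV\rangle<0$. Again $e<0$.

\emph{Degree $1$.} Since $V'>0$, the top eigenvalue of $\mathcal A_1$ is $1/2$, and it is simple. By the min-max principle, the second one is at most $e$.

\emph{Degrees $\ell\ge2$.} As $\mathcal A_\ell\le\mathcal A_2=\mathcal A_1-(N+1)/r^2$, it suffices to treat $\ell=2$. Let $f=V'k$, where $k>0$ solves $\dot k=(1-\omega)k$. Then $f\sim cr^2$ at the origin, and $f$ grows at most linearly. We have $rG'/V=\tau(B+2)$ and $rV''/V'=(1-\tau)(1-\omega)$. Using $\mathcal A_1V'=V'/2$ and then \eqref{sys2}, we compute
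\begin{align*}
\frac{r^2\mathcal A_2f}f&=-\dot\omega-\omega(1-\omega)+(1-\omega)\Big(N+1-\frac R2+\tau B-2(1-\tau)\omega\Big)+\frac R2-N-1\\
&=-2\omega(2-\omega)<0 .
\end{align*}
Pairing with the positive first eigenfunction shows that the top eigenvalue of $\mathcal A_2$ is negative.
\end{proof}

Let $X=W^{1,\infty}(\R^N)$, and let $P$ be the orthogonal projection in $L^2_\rho$ onto the span of $\phi_0,\dots,\phi_N\in X$. Fix $\sigma\in(0,m/4]$ such that the rest of the spectrum lies below $-\sigma$. We claim that
\begin{equation}\label{semi}
\|e^{s\mathcal L}(1-P)f\|_X\le Ce^{-\sigma s}\min\big(\|f\|_X,\,(1+s^{-1/2})\|f\|_\infty\big).
\end{equation}
For $s\le1$, this is the usual estimate for a heat equation with bounded lower order coefficients, written in the variables \eqref{sim}. For large $s$, the decay in $L^2_\rho$ and interior estimates give the bound $Ce^{-\sigma s}\|f\|_\infty$ on any fixed ball. Outside a large ball the potential of $\mathcal L$ is below $-m/4$, so the maximum principle extends this bound to $\R^N$. The gradient is then estimated by smoothing over a unit time interval.

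\subsection{Reduction to a finite dimensional problem}

\begin{prop}\label{local}
There is $\e>0$ such that, if $\|u_0-W\|_X\le\e$, then for some $T$ and $x_0$ the function \eqref{sim} is defined for all $s\ge0$ and satisfies $\|w(s)-W\|_X\le Ce^{-\sigma s}$.
\end{prop}

\begin{proof}
For $d=(d_0,\dots,d_N)$ small, define $w$ by \eqref{sim} with the trial values $T=1+d_0$ and $x_0=(d_1,\dots,d_N)$. Put $f=w-W$. Since $1<q<\min(p,2)$,
\[
\partial_sf=\mathcal Lf+\mathcal N(f),\qquad\|\mathcal N(f)\|_\infty\le C\|f\|_X^q\quad\text{if }\|f\|_X\le1 .
\]
We write $|\cdot|$ for the $L^2_\rho$ norm on the range of $P$. Let $\delta$ be small, $\e=\delta^2$, and $\mathcal D=\{d:|\sum d_i\phi_i|\le2\delta\}$. Uniformly for $d\in\mathcal D$,
\begin{equation}\label{init}
\|f(0)\|_X\le C\delta,\qquad Pf(0)=\sum d_i\phi_i+o(\delta).
\end{equation}
Let $s_*(d)\in[0,\infty]$ be the first time at which $|Pf(s)|\ge\delta e^{-\sigma s}$. As long as $s\le s_*$ and $\|f(s)\|_X\le K\delta e^{-\sigma s}$, Duhamel's formula and \eqref{semi} give
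\[
\|f(s)\|_X\le C\big(\delta+(K\delta)^q\big)e^{-\sigma s}.
\]
Choose $K$ large and then $\delta$ small. By continuity, the solution exists and satisfies $\|f(s)\|_X\le K\delta e^{-\sigma s}$ up to time $s_*$. It remains to find $d$ with $s_*(d)=\infty$.

Suppose there is none. If $|Pf(s_*)|=\delta e^{-\sigma s_*}$, then at that time
\[
\frac d{ds}|Pf|\ge\frac12|Pf|-C(K\delta e^{-\sigma s})^q>0 .
\]
So the exit is transversal, and $s_*$ is continuous on $\mathcal D$. The map $d\mapsto Pf(s_*)/|Pf(s_*)|$ is then continuous from $\mathcal D$ to a sphere of dimension $N$. On $\partial\mathcal D$ we have $s_*=0$, and the map has degree $\pm1$ there by \eqref{init}. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
We first prove (ii) for the solutions given by Proposition \ref{local}. The function $f=w-W$ solves
\[
\partial_sf=\Delta f-\frac12y\cdot\nabla f-\frac m2f+\tilde b\cdot\nabla f+\tilde cf,
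\]
where $|\tilde b|\le C(r^{-1}+e^{-\sigma_1s})$ and $|\tilde c|\le C(r^{-2}+e^{-\sigma_1s})$, with $\sigma_1=(q-1)\sigma$. Consider
\[
\bar f=\big(e^{-\sigma s}r^{2\sigma-m}+e^{-ms/2}\big)\exp\big(-r^{-1}-Ke^{-\sigma_1s}\big).
\]
It satisfies
\[
\Big(\partial_s+\frac12y\cdot\nabla+\frac m2\Big)\bar f=\Big(\frac1{2r}+K\sigma_1e^{-\sigma_1s}\Big)\bar f,
\]
while for $r\ge1$ the other terms of the equation are $O(r^{-2}+e^{-\sigma_1s})\bar f$, uniformly in $K$. So $\bar f$ is a supersolution for $r\ge r_1$, if $K$ and $r_1$ are large, and $|f|\le C\bar f$ there. This means that
\[
\Big|u(x,t)-(T-t)^{-\frac m2}W\Big(\frac{x-x_0}{\sqrt{T-t}}\Big)\Big|\le C|x-x_0|^{2\sigma-m}+C
\]
for $|x-x_0|\ge r_1\sqrt{T-t}$. Statement (ii) follows from interior estimates and Theorem \ref{th1}(i).

Now let $u_0\in\mathcal O$, and choose $s_1$ with $\|w(s_1)-W\|_X\le\e/2$. By continuous dependence and scale invariance, Proposition \ref{local} applies from the corresponding time on, to $u$ and to all solutions with nearby data. Hence $\mathcal O$ is open. For $u$ itself, the parameters given by the proposition are its blow-up time and its only blow-up point, so they agree with the original ones. This gives (i) and (ii).
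\end{proof}

\section{Radially nonincreasing solutions}\label{s6}

Let $u_0\in\mathcal R_b$, $x_0=0$, $t_0=T/2$ and $M(t)=u(0,t)=\|u(t)\|_\infty$. For $t>0$, the strong maximum principle and Hopf's lemma give $u>0$, $u_r<0$ for $r>0$, and $u_{rr}(0,t)<0$. Since $M'\le M^p$,
\begin{equation}\label{low}
M(t)\ge\kappa(T-t)^{-\frac1{p-1}} .
\end{equation}

\subsection{A scale invariant bound on the slope}

\begin{prop}\label{slope}
There is $c>0$ such that, for $r\le1$ and $t_0\le t<T$,
\[
v_r\ge\frac{cr}{v+r}\qquad\text{and}\qquad v\ge cr .
\]
\end{prop}

\begin{proof}
Let $\mathcal P=\mathcal M+G(\xi)/v^2+(N-1)/r^2$, so that $\mathcal P\xi=0$ by \eqref{Mid}.

\emph{Step 1: a bound at $r=1$.} On $\frac12<r<\frac32$, let $\chi=\frac14-(r-1)^2$ and $\Psi_0=\e e^{-Kt}\chi^{m+2}$, with $\e$ small. We have $\Delta\chi^{m+2}\ge-C\chi^{m+2}$. Where $\xi\le\Psi_0$, we have $G(\xi)\le-\frac1{2m}$ and $|G'(\xi)|\le C\xi^{q-1}\le C\chi$, because $q-1=\frac1{m+1}$. At such points,
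\[
\frac{\mathcal P\Psi_0}{\Psi_0}\le-K+C+\frac Cv-\frac1{2mv^2}\le0
\]
if $K$ is large. For small $\e$ we have $\Psi_0\le\xi$ at $t=t_0$, and the maximum principle preserves this inequality. So $\xi(1,t)\ge c$ on $[t_0,T)$.

\emph{Step 2: the region $r<1$.} Let $z=\e r/v$ and $\Psi=\e z/\sqrt{1+z^2}$, with a new small $\e$. From \eqref{Mid},
\[
\frac{\mathcal Mz}z=\frac{\xi B(\xi)(\xi-\e/z)-G(\xi)}{v^2}-\frac{N-1}{r^2},\qquad z_r=\frac{\e-z\xi}v .
\]
Therefore $\mathcal P\Psi=\Psi E(\xi)/(v^2(1+z^2))$, where
\[
E(\xi)=\xi B(\xi)\Big(\xi-\frac\e z\Big)+z^2G(\xi)+(N-1)\e^2+\frac{3(\e-z\xi)^2}{1+z^2}.
\]
We claim that $E(\Psi)<0$ if $\e$ is small. The last two terms are $O(\e^2)$, and the second is negative. If $z\le\frac12$, the first term is at most $-c\e^qz^{q-2}\le-c\e^q$, and we use $q<2$. If $z\ge\frac12$, the first term is $O(\e^q)$ and the second is at most $-\frac1{8m}$. The claim follows.

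For small $\e$, the function $f=\Psi-\xi$ is nonpositive at $r=0$, at $r=1$ and at $t=t_0$. Fix $t_1<T$. Where $f>0$ we have $\Psi^{q-1}-\xi^{q-1}\le\Psi^{q-2}f$. Hence, at such points with $t\le t_1$,
\[
\mathcal Pf\le\frac\Psi{v^2}|E(\xi)-E(\Psi)|\le C(t_1)\,r^{q-2}f .
\]
For $K_1$ and then $K_2$ large, $\exp(K_2t-K_1r^q)$ is a strict supersolution of $\mathcal P-C(t_1)r^{q-2}$, and it is bounded away from zero. So the maximum principle applies, and $f\le0$. This proves the first inequality. Integrating it over $[r/2,r]$ gives $v(v+r)\ge cr^2$, hence the second.
\end{proof}

Thus $u\le Cr^{-m}$ for $r\le1$, and $u$ is regular up to $t=T$ away from the origin.

\subsection{Convergence in similarity variables}

\begin{lem}\label{sturm}
The function $s\mapsto w(0,s)$ is monotone for large $s$.
\end{lem}

\begin{proof}
The function $f=2(T-t)\partial_tu-mu-ru_r$ solves \eqref{lin}, grows at most linearly, and has the sign of $\partial_sw$. If $f(r,T)=0$ for all $r>1$, then $f\equiv0$ by (F3) and (F2), and we are done. Otherwise there are $r_1$ and $t_1$ such that $f(r_1,t)\ne0$ on $[t_1,T]$. We may assume that $f(0,t_2)\ne0$ for some $t_2\in(t_1,T)$. By (F1), $f(\cdot,t_2)$ has a finite number $n$ of zeros in $[0,r_1]$.

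Suppose that $f(0,\cdot)$ takes alternating signs at $k$ times in $(t_2,T)$. By the maximum principle, each of these $k$ points of the $(r,t)$ plane is joined to $\{t=t_2\}\cup\{r=r_1\}$ by a curve in $[0,r_1]\times[t_2,T)$ on which $f$ does not vanish. Curves of opposite signs cannot cross, so $k\le n+1$. Hence $f(0,\cdot)$ changes sign finitely many times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}{\rm(i)} and {\rm(ii)}]
By Lemma \ref{sturm} and \eqref{low}, the limit $\alpha\in[\kappa,\infty]$ exists. Assume $\alpha<\infty$. By interior estimates, any sequence $s_j\to\infty$ has a subsequence along which $w(\cdot,s_j+\cdot)$ converges to a bounded radial solution $\bar w$ of \eqref{eqw} on $\R^N\times\R$, with $\bar w(0,s)\equiv\alpha$.

In the original variables, $\partial_s\bar w$ corresponds to a radial solution of the linearized equation which vanishes on the axis $x=0$. A nonzero radial caloric polynomial cannot vanish on that axis. So $\partial_s\bar w\equiv0$ by (F2). Hence $\bar w$ is the radial stationary solution with $\bar w(0)=\alpha$, and the whole family $w(s)$ converges to it locally uniformly.

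The estimates of Proposition \ref{slope} are scale invariant and pass to the limit. They show that $\bar w$ is nonconstant and tends to $0$ at infinity. So $\bar w$ is a decreasing profile and $\alpha>\kappa$. Since $w(s)$ is nonnegative and nonincreasing in $r$, the convergence is uniform on $\R^N$. It holds in $W^{1,\infty}$ by interpolation with the bound on $D^2w$. This proves (i). Part (ii) follows from Theorem \ref{th1}(ii).
\end{proof}

\subsection{Growth of positive linearized solutions}
Let $\psi$ be any positive radial solution of \eqref{lin} on $[t_0,T)$. The coefficients are bounded near $r=1$, so $\psi(1,t)\ge c$ by the Harnack inequality. The maximum principle then gives
\begin{equation}\label{psi}
\psi\ge c\quad\text{and}\quad|\partial_tu|\le C\psi\qquad\text{for }r\le1,\ t_0\le t<T .
\end{equation}

\begin{lem}\label{grow}
Let $L=\Delta+b_0(r)\partial_r+c_0(r)$ have locally H\"older coefficients on $\R^N$. Suppose that a radial solution of $L\phi=0$ with $\phi(0)>0$ vanishes somewhere. Then there are $\e>0$, a ball centered at $0$, and a function $\chi$, positive in the ball and zero on its boundary, such that $L\chi\ge2\e(\chi+|\nabla\chi|)$ in the ball.
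\end{lem}

\begin{proof}
On a ball whose radius exceeds the first zero of $\phi$, the top Dirichlet eigenvalue $e$ of $L$ is positive. Let $\varphi>0$ be the eigenfunction and $\chi=\varphi^{1+\delta}$. Then
\[
L\chi=\big((1+\delta)e-\delta c_0\big)\chi+\delta(1+\delta)\varphi^{\delta-1}|\nabla\varphi|^2 ,
\]
and it suffices to take $\delta$ small.
\end{proof}

\begin{prop}\label{key}
Let $|\mu|<\mu_*$.
\begin{itemize}
\item[(i)] If $\alpha<\infty$ and $u_0\notin\mathcal O$, then $\psi(0,t)/M(t)^p\to\infty$ as $t\to T$.
\item[(ii)] If $\alpha=\infty$, then $\psi(0,t)/M(t)^p\ge c>0$ on $[t_0,T)$.
\end{itemize}
\end{prop}

\begin{proof}
(i) The limit profile $\bar w$ is not monotone, so $m\bar w+r\bar w'$ vanishes somewhere. This function is annihilated by $L=\bar{\mathcal L}-1$, where $\bar{\mathcal L}$ is the linearization of \eqref{eqw} at $\bar w$. In similarity variables, $\tilde\psi=(T-t)^{p/(p-1)}\psi$ solves $\partial_s\tilde\psi=L_s\tilde\psi$, and the coefficients of $L_s$ converge locally uniformly to those of $L$. By Lemma \ref{grow}, $e^{\e s}\chi$ is a subsolution for large $s$. Hence $\tilde\psi(0,s)\to\infty$, which is the claim.

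(ii) By Lemma \ref{sturm}, $M$ is nondecreasing on some interval $[t_1,T)$. Since $(0,\nu)\in\mathcal C_-$, the solution $S$ of \eqref{ode} with $\lambda=0$ satisfies (A) or (B) of Lemma \ref{after}. In case (A), let $\mathcal K=\emptyset$. In case (B), let $\mathcal K\subset(0,\infty)^2$ be a compact neighborhood of $(\xi_1,\xi_1)$ contained in its basin of attraction for \eqref{plane}. Define
\[
\mathcal G=\big\{(r,t)\in[0,1]\times[t_1,T):\ r=0\ \text{ or }\ (v_r,v/r)\in\mathcal K\big\}.
\]
We show that $\psi/u^p$ is bounded below on $\mathcal G$ by a positive constant.

\emph{Step 1: rescaling.} Suppose not. Then there are $(r_j,t_j)\in\mathcal G$ at which $\psi/u^p$ equals $\e_j\to0$ and is minimal on $\mathcal G\cap\{t\le t_j\}$. By \eqref{psi}, $\delta_j=v(r_j,t_j)\to0$, and so $t_j\to T$. For $t\le0$ put
\[
u_j(r,t)=\delta_j^m\,u(\delta_jr,t_j+\delta_j^2t),\qquad\psi_j(r,t)=\frac{\psi(\delta_jr,t_j+\delta_j^2t)}{\psi(r_j,t_j)} .
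\]
Both functions equal $1$ at $(r_j/\delta_j,0)$. Moreover $|\partial_tu_j|\le C\e_j\psi_j$, and $\psi_j\ge u_j^p$ on the rescaled set $\mathcal G$.

Along a subsequence, there are two possibilities. Either $r_j=0$ for all $j$, and then $u_j\le1$. Or $r_j/\delta_j\to\bar r\in(0,\infty)$, and then we use the bound $u_j\le Cr^{-m}$. So $u_j$ converges with its derivatives to a limit $U$, for $t\le0$, locally in $\R^N$ in the first case and locally in $\{r>0\}$ in the second. By the Harnack inequality, $\psi_j$ is locally bounded for $t<0$. It converges to a solution $\bar\psi\ge0$ of the equation linearized at $U$, and $\partial_tU=0$.

In the first case, $U=S^{-m}$ and $\bar\psi(0,t)\ge1$ for all $t<0$. In the second, the orbit of \eqref{plane} associated with $U$ lies in $\mathcal K$ at $r=\bar r$.

\emph{Step 2: case {\rm(A)}.} Here $r_j=0$. The function $mU+rU'=mS^{-m-1}Z$ solves the stationary linearized equation and vanishes somewhere. Let $\e$ and $\chi$ be given by Lemma \ref{grow}. By the Harnack inequality, $\bar\psi(\cdot,t')\ge c\chi$ for all $t'<-1$, with $c$ independent of $t'$. Hence $\bar\psi(0,-1)\ge ce^{\e(-1-t')}\chi(0)$. Letting $t'\to-\infty$ gives a contradiction.

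\emph{Step 3: case {\rm(B)}.} In both cases of Step 1, the orbit of $U$ tends to $(\xi_1,\xi_1)$. So it lies in the interior of $\mathcal K$ for $r\ge r_1$, say. Therefore $g=\bar\psi/U^p\ge1$ for $r\ge r_1$ and $t<0$. By \eqref{eqg},
\[
\partial_tg=g_{rr}+\frac{1+D_1(r)}r\,g_r+\frac{D_2(r)}{r^2}\,g,
\]
where $D_1\to D>0$ and $D_2\to-B(\xi_1)>0$ as $r\to\infty$. Fix $\gamma\in(0,D/8)$ with $2\gamma D<-B(\xi_1)$, and let
\[
Q=\partial_r^2+\frac{1+D_1(r)}r\partial_r+\frac{3\gamma D}{2r^2}.
\]
If $r_1$ is large, then for $r\ge r_1$ we have
\[
\partial_tg\ge Qg,\qquad Qr^{-\gamma}>0,\qquad Qr^{-2\gamma}<0 .
\]
Let $r_2>r_1$. For $\e=\e(r_2)$ small and any $t'<0$, the function
\[
r_2^\gamma\big(r^{-\gamma}-r_1^\gamma r^{-2\gamma}\big)-r_2^{2\gamma}e^{-\e(t-t')}r^{-2\gamma}
\]
is a subsolution of $\partial_t-Q$ on $[r_1,r_2]\times[t',0)$. It is at most $1$ on the parabolic boundary, so it lies below $g$. Letting $t'\to-\infty$ and then $r_2\to\infty$, we get $g=\infty$ for $r>r_1$, a contradiction.
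\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}{\rm(iii)}]
For large $K$, set
\[
I(K)=K^{p-1}\int_{\{t<T:\,M(t)>K\}}\frac{\psi(0,t)}{M(t)^p}\,dt .
\]
By \eqref{low}, the quantity $K^{p-1}|\{M>K\}|$ is bounded below. It tends to infinity if $\alpha=\infty$. So Proposition \ref{key} gives
\begin{equation}\label{crit}
u_0\notin\mathcal O\ \Longrightarrow\ I(K)\to\infty\quad\text{as }K\to\infty .
\end{equation}

If $\partial_tu\ge0$, then $\psi=\partial_tu$ is positive by the strong maximum principle. With this choice, $I(K)=\frac1{p-1}$. Hence $u_0\in\mathcal O$.

In general, let $u_h$ be the solution with data $hu_0$, for $h\ge1$. By comparison, it blows up at a time $T_h\le T$. The nonlinearity is $C^1$, so $\psi_h=\partial_hu_h$ exists and is a positive radial solution of the linearized equation. Let $M_h$ and $I_h$ be the corresponding quantities. For each $t$, the function $h\mapsto M_h(t)$ is increasing on the interval $\{h\ge1:T_h>t\}$, with derivative $\psi_h(0,t)$. By Fubini's theorem,
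\[
\int_1^\infty I_h(K)\,dh=K^{p-1}\int_0^T\!\!\int_{\{h:\,T_h>t,\ M_h(t)>K\}}\frac{\partial_hM_h(t)}{M_h(t)^p}\,dh\,dt\le\frac T{p-1}.
\]
By Fatou's lemma, $\liminf_{K\to\infty}I_h(K)<\infty$ for almost every $h>1$. For these $h$, \eqref{crit} shows that $hu_0\in\mathcal O$. Thus $\mathcal O\cap\mathcal R_b$ is dense in $\mathcal R_b$, and it is open by Theorem \ref{th2}.
\end{proof}

\end{document}
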